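\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\par\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}.}{\par\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}.}{\par\medskip}
\newenvironment{demo}[1]{\medskip\noindent{\sc Proof of #1.}}{\hfill$\square$\par\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The interior of the tiered Ma\~n\'e set}
\author{Claude}
\date{Autonomous unpublished manuscript}
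\maketitle

\begin{abstract}
Let $H$ be a Tonelli Hamiltonian on the cotangent bundle of a closed connected manifold $M$ with $\dim M\geq 2$. Its tiered Ma\~n\'e set is the union of the Ma\~n\'e sets of all the cohomology classes. Let $h_0$ be the lowest energy attained on this set. We prove that:
\begin{enumerate}
\item if the set has an interior point in a single energy level above $h_0$, then $M$ is diffeomorphic to a torus, and a dense open part of this interior is foliated by invariant Lagrangian graphs;
\item for $H$ generic in Ma\~n\'e's sense, it is nowhere dense in every level other than $h_0$, and in every level without exception if $H$ is reversible.
\end{enumerate}
Examples on surfaces of higher genus show that 1 is false in the level $h_0$.
\end{abstract}

\begin{center}{\bf R\'esum\'e}\end{center}
{\small Si l'ensemble de Ma\~n\'e \'etag\'e a un point int\'erieur dans un niveau d'\'energie sup\'erieure \`a son \'energie minimale $h_0$, la vari\'et\'e est un tore et un ouvert dense de cet int\'erieur est feuillet\'e en graphes lagrangiens invariants. G\'en\'eriquement, cet ensemble est nulle part dense dans tout niveau autre que $h_0$, et dans tous les niveaux dans le cas r\'eversible.}

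\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n\geq 2$ and $\pi:T^*M\to M$ is the projection. We consider a {\em Tonelli Hamiltonian} $H:T^*M\to\R$, that is, a $C^\infty$ function which is superlinear in the fibers and has a positive definite fiberwise Hessian. Its flow is $(\Phi^H_t)$, its Lagrangian is $L$, and $\Sigma_h=H^{-1}(h)$. We call $H$ {\em reversible} if $H(x,-p)=H(x,p)$; mechanical Hamiltonians $\frac12\|p\|^2+V(x)$ are reversible.

Each class $c\in H^1(M,\R)$ has a dual Aubry set $\Ac^*_c$ and a dual Ma\~n\'e set $\Nc^*_c$, whose definitions are recalled in section \ref{S2}. These compact invariant sets satisfy $\Ac^*_c\subset\Nc^*_c\subset\Sigma_{\alpha(c)}$, where $\alpha$ is Mather's function.

\begin{defin}
The (dual) {\em tiered Aubry set} and {\em tiered Ma\~n\'e set}, introduced by M.-C.~Arnaud in \cite{A1}, are
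$$\Ac^T_*(H)=\bigcup_c\Ac^*_c,\qquad \Nc^T_*(H)=\bigcup_c\Nc^*_c .$$
We denote by $\Omega_h$ the interior of $\Nc^T_*(H)\cap\Sigma_h$ in $\Sigma_h$, and we put $h_0=\min\alpha$.
\end{defin}

The set $\Nc^T_*(H)$ is closed, so it contains $\overline{\Ac^T_*(H)}$. It does not meet the levels below $h_0$.

A property is {\em generic} (in Ma\~n\'e's sense) if, for any Tonelli Hamiltonian $H_0$, it holds for $H_0-\psi$ whenever $\psi$ lies in some residual subset of $C^\infty(M)$. The main theorem of \cite{A1} says that for a generic $H$, and for $h$ in a dense $G_\delta$ subset of $\R$, the set $\overline{\Ac^T_*(H)}\cap\Sigma_h$ has no interior in $\Sigma_h$. Our first result needs no genericity, either of $H$ or of $h$. It shows that an interior point forces a local form of complete integrability.

Recall that a {\em K.A.M. torus} is an invariant $C^\infty$ Lagrangian graph on which the flow is conjugate to an ergodic linear flow of $\T^n$. The closure of the union of these tori is denoted by $\Ic(H)$, and $\Ic(H)\subset\overline{\Ac^T_*(H)}$.

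\begin{thm}\label{T1}
Let $H$ be a Tonelli Hamiltonian and assume that $\Omega_h\neq\emptyset$ for some $h>h_0$. Then:
\begin{enumerate}
\item $M$ is diffeomorphic to $\T^n$.
\item The set $\Cc=\{c;\ \Ac^*_c\subset\Omega_h\}$ is open in $\alpha^{-1}(h)$. For $c\in\Cc$, the sets $\Ac^*_c$ and $\Nc^*_c$ both equal the graph of a Lipschitz closed 1-form $\eta_c$ of class $c$. The map $(x,c)\mapsto(x,\eta_c(x))$ is a homeomorphism from $M\times\Cc$ onto a dense open subset of $\Omega_h$.
\item Among these graphs, those which are $C^\infty$ and filled with periodic orbits have a dense union in $\Omega_h$. So do those which are K.A.M. tori.
\end{enumerate}
\end{thm}

\begin{cor}\label{C2}
Let $H$ be any Tonelli Hamiltonian. If $M$ is not diffeomorphic to a torus, then $\Nc^T_*(H)$ is nowhere dense in $T^*M$ and in every level $\Sigma_h$ with $h\neq h_0$. If $M=\T^n$, the sets $\Ic(H)$, $\overline{\Ac^T_*(H)}$ and $\Nc^T_*(H)$ have the same interior.
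\end{cor}

An example in \cite{A1} shows that $\Ic(H)$ and $\overline{\Ac^T_*(H)}$ can differ. By the corollary, their difference is always nowhere dense.

Genericity is thus needed only on the torus or in the level $h_0$. We obtain:

\begin{thm}\label{T3}
Let $H_0$ be a Tonelli Hamiltonian. There is a residual set $\Oc\subset C^\infty(M)$ such that, for $H=H_0-\psi$ with $\psi\in\Oc$:
\begin{enumerate}
\item $\Nc^T_*(H)\cap\Sigma_h$ is nowhere dense in $\Sigma_h$ for every $h\neq h_0$;
\item if $H_0$ is reversible, this holds for every $h\in\R$.
\end{enumerate}
\end{thm}

The two restrictions in theorem \ref{T1}, to $h>h_0$ and to a dense open subset, are necessary:

\begin{prop}\label{P4}
\begin{enumerate}
\item Every closed orientable surface of genus at least $2$ carries a mechanical Hamiltonian for which $\Sigma_{h_0}$ is a hypersurface outside a finite set and $\Omega_{h_0}=\Sigma_{h_0}$.
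\item For some Riemannian metric on $\T^2$, the graphs of theorem \ref{T1} do not cover $\Omega_h$.
\end{enumerate}
\end{prop}

\begin{remk}
One case is left open: we do not know whether $\Omega_{h_0}$ is empty for a generic non reversible Hamiltonian. Also, our results concern Baire category only. We do not know whether $\Nc^T_*(H)$ can have positive measure when $M$ is not a torus.
\end{remk}

Here is how these statements, and their proofs, relate to earlier work.
\begin{enumerate}
\item In \cite{A1}, periodic points are found in the interior of $\overline{\Ac^T_*(H)}$ by observing that a minimizing loop which starts in a Ma\~n\'e set has to close up. Section \ref{S3} is a fixed energy version of this idea.
\item In \cite{A2}, Arnaud proved that if $\Nc^T_*(H)$ is the whole of $T^*M$, then $T^*M$ is partitioned into invariant Lipschitz Lagrangian graphs. Theorem \ref{T1} is a local version, and it shows that this situation occurs only on tori (for surfaces, see also \cite{MS}). We take from \cite{A2} the passage from periodic orbits to Aubry sets, and the proof that the graphs are disjoint, which is credited there to D.~Massart.
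\item M.~Arcostanzo, M.-C.~Arnaud, P.~Bolle and M.~Zavidovique \cite{AABZ} studied Hamiltonians without conjugate points on $T^*\T^n$. They attach a flat metric to each graph of periodic orbits and deduce that K.A.M. tori accumulate on it. Section \ref{S5} follows their method.
\item Known results in any dimension that force $M$ to be a torus, such as those of \cite{BS} or of the introduction of \cite{AX}, assume that $n$ first integrals of class $C^2$ exist. We assume no first integral.
\item Our genericity comes from a theorem of P.~Bernard and G.~Contreras \cite{BC}.
\end{enumerate}
Under a local hypothesis, the families of periodic orbits cover at first only a small ball of $M$. The main new step, in section \ref{S4}, is to show that many of them cover all of $M$. The level $h_0$ requires a different argument, given in section \ref{S6}.

\section{Finsler length, Aubry and Ma\~n\'e sets}\label{S2}

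This section contains only known facts. References are \cite{CI}, \cite{F} and \cite{Mat}; see \cite{CIPP} for the formula in (a) and \cite{A1} for (c).

\begin{prop}\label{P5}
\begin{enumerate}
\item[(a)] The function $\alpha$ is convex and superlinear, and $\alpha(c)=\inf_\eta\max_xH(x,\eta(x))$, where $\eta$ runs over the smooth closed 1-forms of class $c$.
\item[(b)] The set $\Ac^*_c$ is not empty and contains the $\omega$-limit set of each point of $\Nc^*_c$. Every invariant probability measure carried by $\Ac^*_c$ is minimizing for the class $c$.
\item[(c)] The set $\{(c,z);\ z\in\Nc^*_c\}$ is closed.
\item[(d)] The set $\Ac^*_c$ is a Lipschitz graph above $\pi(\Ac^*_c)$, with a constant that is uniform for $c\in\alpha^{-1}(h)$. The set $\Nc^*_c$ has no other point above $\pi(\Ac^*_c)$. If $\pi(\Ac^*_c)=M$, then $\Ac^*_c$ is the graph of a closed 1-form of class $c$.
\item[(e)] If $H$ is constant on the graph of a smooth closed 1-form of class $c$, this graph lies in $\Nc^*_c$.
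\end{enumerate}
\end{prop}

Until the end of section \ref{S5} we fix $h>h_0$ and write $\Sigma=\Sigma_h$, $\Omega=\Omega_h$. Note that $\Omega$ is invariant. By (a), after translating the fibers by a closed 1-form, we may assume that $H(x,0)<h$ for all $x$. Then
$$F(x,v)=\max\{p(v);\ H(x,p)\leq h\}$$
is a Finsler metric, possibly non symmetric, whose unit cotangent bundle is $\Sigma$.

\begin{nota}
\begin{itemize}
\item $K$ is the Hamiltonian that is positively homogeneous of degree $2$ and equals $\frac12$ on $\Sigma$. Its flow $(\varphi_t)$ is the geodesic flow of $F$. On $\Sigma$ it is a time change of $(\Phi_t^H)$. For $z\in\Sigma$ we put $\gamma_z(t)=\pi(\varphi_t(z))$.
\item $\ell(\gamma)$ is the $F$-length of a curve. We choose smooth closed 1-forms $\lambda_c$ of class $c$, linearly in $c$, and put $\ell_c(\gamma)=\ell(\gamma)-\int_\gamma\lambda_c$.
\item $\Gamma$ is $H_1(M,\Z)$ modulo torsion, and $\bar M$ is the connected cover of $M$ associated with $\pi_1(M)\to\Gamma$. The deck transformations are written $y\mapsto y+k$. The Finsler distance of $\bar M$ is $d$.
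\item For $k\in\Gamma$ and $x\in M$ with lift $\bar x$, we put $f_k(x)=d(\bar x,\bar x+k)$ and $T_k=\min f_k$. Thus $f_k(x)$ is the least length of a loop of class $k$ based at $x$. A loop realizing it is a {\em minimizing loop}. It is a geodesic, possibly with a corner at $x$.
\end{itemize}
\end{nota}

Let $\alpha(c)=h$. The length $\ell(\gamma)$ is the infimum of the action of $L+h$ over the parametrizations of $\gamma$. The usual definitions therefore read as follows (see \cite{CI}, \cite{FS}).
\begin{itemize}
\item Every loop satisfies $\ell_c\geq0$. The Ma\~n\'e potential $m_c(x,y)$ is the infimum of $\ell_c$ over the curves from $x$ to $y$. It is continuous, vanishes on the diagonal and satisfies the triangle inequality.
\item A point $z\in\Sigma$ is in $\Nc^*_c$ if and only if each arc of $\gamma_z$ minimizes $\ell_c$ among the curves with the same ends.
\item A point $z\in\Sigma$ is in $\Ac^*_c$ if and only if each arc of $\gamma_z$ can be extended to loops with arbitrarily small $\ell_c$.
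\end{itemize}
A curve that minimizes $\ell_c$ lifts to a shortest path of $\bar M$. In particular it has no corner.

Finally, $\pi(\Ac^*_c)$ is the set of points $x$ at which the Peierls barrier from $x$ to $x$ vanishes, which means that there are loops at $x$ with $\ell\to\infty$ and $\ell_c\to0$. Such loops eventually have nonzero class. Conversely, loops of nonzero class have length bounded away from $0$, and they can be iterated. Hence
\begin{equation}\label{E1}
x\in\pi(\Ac^*_c)\iff\inf_{k\neq0}\big(f_k(x)-\langle c,k\rangle\big)=0 .
\end{equation}

\section{Minimizing loops and periodic orbits}\label{S3}

\begin{defin}
For $k\in\Gamma\setminus\{0\}$, let $\Pc_k$ be the set of the points $z\in\Nc^T_*(H)\cap\Sigma$ such that $\gamma_z|_{[0,T]}$ is a loop of class $k$ for some $T>0$.
\end{defin}

\begin{lemma}\label{L6}
Assume that $\Pc_k$ meets $\Nc^*_c$. Then $T_k=\langle c,k\rangle$, and $\Pc_k$ is the set of the $z\in\Sigma$ such that $\gamma_z|_{[0,T_k]}$ is a loop of class $k$. It is a compact invariant subset of $\Ac^*_c$, on which $\varphi_{T_k}$ is the identity.
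\end{lemma}

\begin{demo}{lemma \ref{L6}}
Let $z\in\Pc_k\cap\Nc^*_c$, with $T$ as in the definition. The loop $\gamma_z|_{[0,T]}$ minimizes $\ell_c$, so $T-\langle c,k\rangle=0$. Every loop of class $k$ has length at least $\langle c,k\rangle$, so $T=T_k$. The equality $T=T_k$ holds at every point of $\Pc_k$, since each of them lies in some Ma\~n\'e set.

Conversely, a loop of class $k$ and length $T_k$ has $\ell_c=0$, and so have its iterates. It is therefore a closed geodesic without corner, and the corresponding orbit lies in $\Ac^*_c$.
\end{demo}

\begin{lemma}\label{L7}
Let $z\in\Nc^*_c\cap\Sigma$ and $x=\pi(z)$. Let $\sigma_j$ be minimizing loops of nonzero classes, based at points $x_j\to x$, with $\ell_c(\sigma_j)\to0$. Then their initial covectors $z_j\in\Sigma$ tend to $z$.
\end{lemma}

\begin{demo}{lemma \ref{L7}}
Let $z'$ be a limit point of $(z_j)$, and let $\delta>0$ be smaller than the lengths of all the $\sigma_j$. We have
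$$\ell_c(\gamma_{z_j}|_{[0,\delta]})+m_c(\gamma_{z_j}(\delta),x_j)\leq\ell_c(\sigma_j).$$
Put $y_-=\gamma_z(-\delta)$ and $y_+=\gamma_{z'}(\delta)$. In the limit, $\ell_c(\gamma_{z'}|_{[0,\delta]})\leq-m_c(y_+,x)$. Hence
$$\ell_c(\gamma_z|_{[-\delta,0]})+\ell_c(\gamma_{z'}|_{[0,\delta]})\leq m_c(y_-,x)-m_c(y_+,x)\leq m_c(y_-,y_+).$$
The concatenation of the two arcs minimizes $\ell_c$. It has no corner, so $z'=z$.
\end{demo}

The point of the next statement is that the ball $B$ does not depend on $k$ or $c$.

\begin{prop}\label{P8}
\begin{enumerate}
\item The union of the sets $\Pc_k\cap\Omega$ is dense in $\Omega$.
\item Each $z_0\in\Omega$ has arbitrarily small open neighborhoods $U\subset\Omega$ for which there is an open coordinate ball $B\supset\pi(U)$ with this property: if $E$ is a set $\Pc_k$ or $\Ac^*_c$ that meets $U$, then $B\subset\pi(E\cap\Omega)$.
\end{enumerate}
\end{prop}

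\begin{demo}{proposition \ref{P8}}
Let $z\in\Ac^*_c\cap\Omega$ and $x=\pi(z)$. By (\ref{E1}) there are classes $k_j\neq0$ such that
\begin{equation}\label{E2}
f_{k_j}(x)-\langle c,k_j\rangle\to0.
\end{equation}
By lemma \ref{L7}, the corresponding minimizing loops start at points $z_j\to z$. For large $j$ we have $z_j\in\Omega$, and therefore $z_j\in\Pc_{k_j}$. Recurrent points are dense in $\Omega$ by Poincar\'e's theorem, and they lie in Aubry sets by proposition \ref{P5}(b). This proves 1.

By the uniform Lipschitz bound of proposition \ref{P5}(d), we can choose $U$ and $B\supset\pi(U)$ so small that $\Ac^*_c\cap\pi^{-1}(B)\subset\Omega$ whenever $\Ac^*_c$ meets $U$.

Assume that $\Pc_k$ meets $U$, and choose $c$ with $\Pc_k\subset\Ac^*_c$. The set $B\cap\pi(\Pc_k)$ is not empty and is closed in $B$. To see that it is open, let $z\in\Pc_k$ lie above $x\in B$, so that $z\in\Omega$, and let $x_j\to x$. Then $f_k(x_j)\to f_k(x)=\langle c,k\rangle$. By lemma \ref{L7}, the minimizing loops of class $k$ at $x_j$ eventually start in $\Omega$, hence in $\Pc_k$. As $B$ is connected, $B\subset\pi(\Pc_k\cap\Omega)$.

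Assume now that $z\in\Ac^*_c\cap U$, and take $k_j$ as in (\ref{E2}). For large $j$ the set $\Pc_{k_j}$ meets $U$, so $f_{k_j}$ is equal to $T_{k_j}$ on all of $B$. Thus (\ref{E2}) holds at every point of $B$, and (\ref{E1}) gives $B\subset\pi(\Ac^*_c)$. By the choice of $U$ and $B$, we get $B\subset\pi(\Ac^*_c\cap\Omega)$.
\end{demo}

\section{The abelian cover, almost periods, proof of the second item of theorem \ref{T1}}\label{S4}

In this section and the next, we assume that $\Omega\neq\emptyset$.

\begin{lemma}\label{L9}
Let $z\in\Pc_k$, let $\bar x$ be a lift of $\pi(z)$, and let $C\subset\bar M$ be compact. As $m\to+\infty$, the initial covectors of the shortest paths from $\bar x$ to the points of $C+mk$ tend uniformly to $z$.
\end{lemma}

\begin{demo}{lemma \ref{L9}}
Put $D_m(y)=d(\bar x,y+mk)-mT_k$. The lift of $\gamma_z$ is minimizing, so $d(\bar x,\bar x+mk)=mT_k$. The triangle inequality gives
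$$-d(y,\bar x)\leq D_{m+1}(y)\leq D_m(y).$$
The functions $D_m$ are equi-Lipschitz, so they converge uniformly on $C$.

Let $m_j\to\infty$ and $y_j\in C$. Let $\gamma_j$ be a shortest path from $\bar x$ to $y_j+m_jk$, and assume that its initial covector tends to $z'$. Then
\begin{align*}
d(\bar x-k,\gamma_j(1))&\geq d(\bar x-k,y_j+m_jk)-\big(d(\bar x,y_j+m_jk)-1\big)\\
&=T_k+1+D_{m_j+1}(y_j)-D_{m_j}(y_j),
\end{align*}
and the last expression tends to $T_k+1$. So the lift of $\gamma_z|_{[-T_k,0]}$ followed by $\gamma_{z'}|_{[0,1]}$ is a shortest path. It has no corner, so $z'=z$.
\end{demo}

\begin{prop}\label{P10}
The manifold $\bar M$ is contractible. Hence $\pi_1(M)=\Gamma\simeq\Z^n$, and $M$ is homotopy equivalent to $\T^n$.
\end{prop}

\begin{demo}{proposition \ref{P10}}
Choose $z\in\Pc_k\cap\Omega$, a lift $\bar x$ of $x=\pi(z)$, and an open $(n-1)$-disk $\Delta\subset\Omega\cap T^*_xM$ containing $z$. For $z'\in\Delta$, let $\bar\gamma_{z'}$ be the lift of $\gamma_{z'}$ that starts at $\bar x$. These geodesics are minimizing on $[0,+\infty[$, so two of them never meet again. The map
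$$\Delta\times\,]0,+\infty[\ \to\bar M,\qquad(z',t)\mapsto\bar\gamma_{z'}(t)$$
is therefore continuous and injective. By invariance of domain, its image $W$ is homeomorphic to $\R^n$.

By lemma \ref{L9}, every compact set $C\subset\bar M$ satisfies $C+mk\subset W$ for large $m$. So every map from a sphere to $\bar M$ is null-homotopic, and $\bar M$ is contractible. Hence $M$ is homotopy equivalent to a torus whose dimension is the rank of $\Gamma$. Homology modulo $2$ shows that this rank is $n$.
\end{demo}

Fix $U$ and $B$ as in proposition \ref{P8}. We identify one lift $\bar B$ of $B$ with the Euclidean ball $\{|y|<2\}$. Since $\Pc_{k'}$ is an invariant graph, $(\varphi_t)$ induces a flow $(\theta^{k'}_t)$ on the preimage of $\pi(\Pc_{k'})$ in $\bar M$. This flow commutes with $\Gamma$. If $\Pc_{k'}$ meets $U$, its domain contains $\bar B$.

\begin{defin}
Assume that $\Pc_{k'}$ meets $U$. A class $k$ is an {\em almost period} of $\Pc_{k'}$ if, for every $y\in\bar B$ with $|y|\leq1$, the point $\theta^{k'}_{T_k}(y)-k$ lies in $\bar B$, at Euclidean distance less than $1/n$ from $y$.
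\end{defin}

\begin{lemma}\label{L11}
Each $z\in\Pc_k\cap U$ has an open neighborhood $U'\subset U$ such that $k$ is an almost period of every $\Pc_{k'}$ that meets $U'$.
\end{lemma}

\begin{demo}{lemma \ref{L11}}
Otherwise there are sets $\Pc_{k_j}\subset\Ac^*_{c_j}$ containing points $z_j\to z$, and also points $z'_j$ above $\{|y|\leq1\}$ at which the condition fails. As $\alpha^{-1}(h)$ and $\Sigma$ are compact, we may assume that $c_j\to c$ and $z'_j\to z'$. By proposition \ref{P5}(c), $z$ and $z'$ lie in $\Nc^*_c$. Lemma \ref{L6} then gives $\Pc_k\subset\Ac^*_c$. Since $\pi(z')\in B\subset\pi(\Pc_k)$, proposition \ref{P5}(d) gives $z'\in\Pc_k$. So $\gamma_{z'}|_{[0,T_k]}$ is a loop of class $k$. By continuity the condition holds at $z'_j$ for large $j$, a contradiction.
\end{demo}

\begin{lemma}\label{L12}
If $\Pc_{k'}$ meets $U$ and has $n$ linearly independent almost periods $k_1,\dots,k_n$, then $\pi(\Pc_{k'})=M$ and $\Pc_{k'}\subset\Omega$.
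\end{lemma}

\begin{demo}{lemma \ref{L12}}
Let $V=\pi(\Pc_{k'}\cap\Omega)$. As $\Pc_{k'}$ is a graph, it suffices to show that $V=M$. We shall build a map $\T^n\to M$ of nonzero degree with values in $V$.

The preimage $\bar V$ of $V$ in $\bar M$ contains $\bar B$ and is invariant under $\Gamma$ and under $\theta_t=\theta_t^{k'}$. The maps $g_i(y)=\theta_{T_{k_i}}(y)-k_i$ are commuting homeomorphisms of $\bar V$. Each of them moves the points of $\{|y|\leq1\}$ by less than $1/n$.

We first construct a continuous map $\sigma:\R^n\to\bar V$ such that
$$\sigma(s+e_i)=g_i(\sigma(s))\qquad(1\leq i\leq n),$$
where $(e_i)$ is the canonical basis. Every cell of the cubical grid of $\R^n$ is, in a unique way, an integer translate of a cube $Q_I=\sum_{i\in I}[0,1]e_i$ with $I\subset\{1,\dots,n\}$. We define $\sigma$ on the successive skeleta, with $|\sigma|\leq|I|/n$ on $Q_I$. We start from $\sigma(0)=0$. Once $\sigma$ is known on the cubes $Q_I$ of a given dimension, the relation above extends it to their translates, consistently since the $g_i$ commute.

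For the inductive step, note that the boundary of $Q_I$ consists of the faces $Q_{I\setminus\{i\}}$ and $Q_{I\setminus\{i\}}+e_i$ with $i\in I$. On these faces $\sigma$ is already defined, and $|\sigma|\leq\frac{|I|-1}n+\frac1n$. The ball $\{|y|\leq|I|/n\}$ is convex and contained in $\bar V$, so $\sigma$ extends to $Q_I$ with values in this ball. This completes the construction.

Now put $t(s)=\sum_is_iT_{k_i}$ and $\tau(s)=\theta_{-t(s)}(\sigma(s))$. Then $\tau(s+e_i)=\tau(s)-k_i$. So $\tau$ induces a map $\T^n\to V\subset M$ which sends the generators of $\pi_1(\T^n)$ to the classes $-k_i$. By proposition \ref{P10}, $H_n(M,\Z)\simeq\Z$ and the degree of this map is $\pm\det(k_1,\dots,k_n)\neq0$. The map is therefore onto, and $V=M$.
\end{demo}

\begin{prop}\label{P13}
The sets $\Pc_k$ such that $\Pc_k\subset\Omega$ and $\pi(\Pc_k)=M$ have a dense union in $\Omega$.
\end{prop}

\begin{demo}{proposition \ref{P13}}
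We must find such a set meeting $U$. We construct independent classes $k_1,\dots,k_n$, open sets $U\supset U_1\supset\dots\supset U_n$ and points $z_i\in\Pc_{k_i}\cap U_i$, such that $k_i$ is an almost period of every $\Pc_{k'}$ that meets $U_i$.

Proposition \ref{P8} gives $k_1$ and $z_1$, and lemma \ref{L11} gives $U_1$. Suppose that step $i<n$ is done. Choose $e\in\Gamma$ independent of $k_1,\dots,k_i$, and apply lemma \ref{L9} to $z_i$ with $C=\{\bar x+e\}$. For large $m$, a minimizing loop of class $k_{i+1}=mk_i+e$ based at $\pi(z_i)$ starts at a point $z_{i+1}\in U_i$. As $U_i\subset\Omega$, we have $z_{i+1}\in\Pc_{k_{i+1}}$. Lemma \ref{L11} gives $U_{i+1}\subset U_i$.

The set $\Pc_{k_n}$ meets all the $U_i$, so lemma \ref{L12} applies to it.
\end{demo}

\begin{demo}{the second item of theorem \ref{T1}}
Let $c\in\Cc$. The compact set $\pi(\Ac^*_c)$ is open by proposition \ref{P8}, so it equals $M$. By proposition \ref{P5}(d), $\Ac^*_c=\Nc^*_c$ is the graph of a Lipschitz closed 1-form $\eta_c$ of class $c$. By proposition \ref{P5}(c), we have $\Nc^*_{c'}\subset\Omega$ for all $c'\in\alpha^{-1}(h)$ near $c$, so $\Cc$ is open in $\alpha^{-1}(h)$. The same property shows that $(x,c)\mapsto(x,\eta_c(x))$ is continuous.

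Let us show that this map is injective. Assume that $c,c'\in\Cc$ and that $\Ac^*_c\cap\Ac^*_{c'}\neq\emptyset$. This compact invariant set contains a recurrent point. Closing long arcs of its geodesic by short segments, we get loops $\sigma_j$ with
$$\ell(\sigma_j)\to\infty,\qquad\ell_c(\sigma_j)\to0,\qquad\ell_{c'}(\sigma_j)\to0.$$
Let $c''=\frac12(c+c')$, so that $\ell_{c''}=\frac12(\ell_c+\ell_{c'})$ and $\alpha(c'')\leq h$. If $\alpha(c'')<h$, proposition \ref{P5}(a) gives a form of class $c''$ bounded by $(1-\e)F$ for some $\e>0$. Then $\ell_{c''}(\sigma_j)\geq\e\ell(\sigma_j)$, which is false for large $j$. So $\alpha(c'')=h$.

On loops, $\ell_c$ and $\ell_{c'}$ are nonnegative, so both are small when $\ell_{c''}$ is small. Hence $\Ac^*_{c''}\subset\Ac^*_c\cap\Ac^*_{c'}\subset\Omega$. Thus $c''\in\Cc$, and $\Ac^*_{c''}$ is a graph above all of $M$. It follows that $\eta_c=\eta_{c'}$ and $c=c'$.

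Since $\dim H^1(M,\R)=n$ and $h>\min\alpha$, the set $\alpha^{-1}(h)$ is a topological $(n-1)$-sphere. So $M\times\Cc$ and $\Sigma$ are manifolds of the same dimension. By invariance of domain, our map is a homeomorphism onto an open subset of $\Omega$. Finally, each set $\Pc_k$ of proposition \ref{P13} is contained in some graph $\Ac^*_c$ and projects onto $M$, so it equals $\Ac^*_c$, and $c\in\Cc$. The image is therefore dense.
\end{demo}

\section{The averaged metric, end of the proof of theorem \ref{T1} and proof of corollary \ref{C2}}\label{S5}

We use three classical results.
\begin{itemize}
\item {\em Averaging} \cite{SVM}. Let $Y(t,\zeta,\e)$ be a smooth vector field, periodic in $t$, and assume that the time average of $Y(\cdot,\cdot,0)$ is complete. As $\e\to0$, the solution of $\dot\zeta=\e Y$ at time $s/\e$ tends to that of the averaged field at time $s$, uniformly for $s$ and $\zeta(0)$ in compact sets. Applied to the variational equations, this also gives the convergence of all the derivatives with respect to $\zeta(0)$.
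\item {\em Hopf's conjecture.} A closed Riemannian manifold without conjugate points whose fundamental group is $\Z^n$ is flat. This is the theorem of D.~Burago and S.~Ivanov \cite{BI}; the version that assumes only polynomial growth of the fundamental group is in \cite{Leb}.
\item {\em The K.A.M. theorem} (see \cite{Bo}). Let $b$ be a positive definite matrix, and let $\omega=bp_0$ be Diophantine modulo $\Z^n$, with $|p_0|<1$. An exact symplectic map that is $C^\infty$ close enough to $(x,p)\mapsto(x+bp,p)$ on $\T^n\times\{|p|\leq1\}$ has an invariant $C^\infty$ Lagrangian graph near $\{p=p_0\}$. On this graph it is smoothly conjugate to the translation by $\omega$.
\end{itemize}

\begin{demo}{the first and third items of theorem \ref{T1}}
Let $\Pc_k$ be as in proposition \ref{P13}. It is the graph of a closed 1-form $\eta$. The geodesics starting in $\Omega$ are minimizing in $\bar M$, so they have no conjugate points. By homogeneity, the same is true for all the orbits of $(\varphi_t)$ that start in some neighborhood of $\Pc_k$ in $T^*M$.

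In particular, the map $(y,p)\mapsto(y,\pi(\varphi_1(y,p)))$ from $T^*\bar M$ to $\bar M\times\bar M$ is a local diffeomorphism at the points $(y,T_k\eta(y))$. It sends these points to $(y,y+k)$. Hence $\eta$ is $C^\infty$. With proposition \ref{P13}, this proves the first half of item 3.

{\em The metric.} Write
$$K(x,\eta(x)+p)=\tfrac12+p(X(x))+R(x,p),\qquad R(x,p)=R_2(x,p)+O(|p|^3),$$
where $R_2$ is a positive definite quadratic form in $p$. The flow of the vector field $X$ is the projection of $(\varphi_t)$ restricted to $\Pc_k$, so it is $T_k$-periodic. So is its cotangent lift $(\Theta_t)$, which is the Hamiltonian flow of $p(X(x))$. Put $S_\e(x,p)=(x,\eta(x)+\e p)$. As $\Theta_t$ is linear in the fibers, the isotopy
$$\Psi^\e_t=\Theta_{-t}\circ S_\e^{-1}\circ\varphi_t\circ S_\e$$
is generated by the $T_k$-periodic Hamiltonian
$$\e^{-1}R(\Theta_t(x,\e p))=\e\big(R_2\circ\Theta_t(x,p)+O(\e)\big).$$
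The time average of $R_2\circ\Theta_t$ is positive definite and quadratic in $p$. It is thus the Hamiltonian of a Riemannian metric $g$ on $M$. By averaging, $\Psi^\e_{s/\e}$ tends to the geodesic flow of $g$ at time $s$, with all derivatives in $(x,p)$, uniformly for $(s,x,p)$ in compact sets.

The metric $g$ has no conjugate points. Indeed, suppose that $s_0>0$ is conjugate to $0$ along a geodesic. The images of the vertical under the linearized flow form a path of Lagrangian subspaces. Its crossing with the vertical at $s_0$ is isolated and has a definite crossing form. So its Maslov index on a small interval $[s_0-\delta,s_0+\delta]$ is not zero. This index does not change under uniformly small perturbations of the path. For small $\e$, the image of the vertical under $D\Psi^\e_{s/\e}$ therefore meets the vertical for some $s>0$. Since $\Theta_t$ and $S_\e$ map fibers to fibers, we get conjugate points on orbits of $(\varphi_t)$ starting arbitrarily near $\Pc_k$, a contradiction.

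By proposition \ref{P10} and Hopf's conjecture, $g$ is flat. By Bieberbach's theorem, a closed flat manifold with fundamental group $\Z^n$ is a flat torus. This proves item 1.

{\em The K.A.M. tori.} Identify $M$ with $\R^n/\Z^n$ in such a way that $g$ has constant coefficients. For $\e=1/(mT_k)$ we have
$$\Psi^\e_{1/\e}=S_\e^{-1}\circ\varphi_{mT_k}\circ S_\e.$$
As $m\to\infty$, these exact symplectic maps tend to a map $(x,p)\mapsto(x+bp,p)$. Fix a Diophantine vector $\omega$ as in the K.A.M. theorem. For large $m$ we obtain $C^\infty$ Lagrangian graphs $G_m$, tending to $\Pc_k$, on which $\varphi_{mT_k}$ is conjugate to the translation by $\omega$.

This translation is minimal, so $K$ is constant on $G_m$. Being Lagrangian, $G_m$ is then invariant under $(\varphi_t)$. In the conjugating coordinates, the vector field on $G_m$ is invariant under a minimal translation, so it is a constant $\nu$. As $mT_k\nu\equiv\omega$ modulo $\Z^n$, the frequency $\nu$ is Diophantine.

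Multiplying the momenta by a constant, which tends to $1$, we move $G_m$ into $\Sigma$. There $(\Phi^H_t)$ is a smooth time change of a Diophantine linear flow. Solving the cohomological equation conjugates it to a linear flow with proportional frequency. We have obtained K.A.M. tori in $\Sigma$ that tend to $\Pc_k$. They are Aubry sets by proposition \ref{P5}(b), (d) and (e), and they lie in $\Omega$ for large $m$. This completes item 3.
\end{demo}

\begin{demo}{corollary \ref{C2}}
The set $\Nc^T_*(H)$ is closed and misses the levels below $h_0$. By strict convexity, $\Sigma_{h_0}$ has no interior in $T^*M$. So the interior of $\Nc^T_*(H)$ lies in the closure of $\bigcup_{h>h_0}\Omega_h$. By theorem \ref{T1}, this union is empty if $M$ is not a torus, and it is contained in $\Ic(H)$ if $M=\T^n$.
\end{demo}

\section{Generic potentials, the lowest level, proof of theorem \ref{T3}}\label{S6}

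Bernard and Contreras \cite{BC} proved that the following property is generic:
\begin{itemize}
\item[(G1)] each class $c\in H^1(M,\R)$ has only finitely many ergodic minimizing measures.
\end{itemize}

\begin{demo}{the first item of theorem \ref{T3}}
Suppose that $\Omega_h\neq\emptyset$ with $h\neq h_0$. Then $h>h_0$, and by theorem \ref{T1} some Aubry set is a graph above $M$ filled with periodic orbits. There are infinitely many of them because $n\geq2$. Each carries an ergodic minimizing measure, so (G1) fails.
\end{demo}

Assume now that $H$ is reversible, and put $V(x)=H(x,0)=\min_pH(x,p)$. By proposition \ref{P5}(a), $h_0=\max V$. Let $x_*$ be a nondegenerate maximum of $V$. Then $a=(x_*,0)$ is a nondegenerate critical point of $H$ and a hyperbolic fixed point. Its exponents are $\pm\mu_i$, where the $\mu_i^2$ are the eigenvalues of $-\partial^2_pH(a)\,D^2V(x_*)$. A potential changes $D^2V(x_*)$ freely, so the following condition on $\psi$ is open and dense:
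\begin{itemize}
\item[(G2)] $V$ attains its maximum at a single point $x_*$, which is nondegenerate; moreover $0<\mu_1<\dots<\mu_n$ and $\mu_i+\mu_j\neq\mu_l$ for all $i,j,l$.
\end{itemize}
The second item of theorem \ref{T3} thus follows from:

\begin{prop}\label{P14}
If $H$ is reversible and satisfies {\rm (G1)} and {\rm (G2)}, then $\Omega_{h_0}=\emptyset$.
\end{prop}

We now write $\Sigma=\Sigma_{h_0}$ and $\Omega=\Omega_{h_0}$, and define $F$, $\ell_c$, $d$ and $f_k$ as in section \ref{S2} with $h=h_0$. The function $F$ vanishes at $x_*$. On $M\setminus\{x_*\}$ it is a symmetric Finsler metric, with unit cotangent bundle $\Sigma\setminus\{a\}$. The description of $m_c$, $\Nc^*_c$ and $\Ac^*_c$ by means of $\ell_c$ remains valid for the orbits other than $a$ (see \cite{FS}). We shall not use (\ref{E1}).

The space $(\bar M,d)$ is a complete locally compact length space, so minimizing loops exist. A minimizing loop based at $x\neq x_*$ is a geodesic as long as it avoids $x_*$. If it reaches $x_*$, its initial covector lies in the stable manifold $W^s(a)$, because $a$ is the only point of $\Sigma$ above $x_*$. Lemma \ref{L7} still holds for $z\neq a$, with the same proof and a small $\delta$.

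Finally, the Liouville measure of $\Sigma\setminus\{a\}$ is finite, since $a$ is nondegenerate and $2n>2$. So the recurrent points form a dense $G_\delta$ subset of $\Sigma$.

\begin{lemma}\label{L15}
The set $W^s(a)\cap\Omega$ is dense in $\Omega$.
\end{lemma}

\begin{demo}{lemma \ref{L15}}
Suppose that a nonempty open set $U\subset\Omega$ misses $W^s(a)$. A minimizing loop of class $k\neq0$ that starts at a point of $U$ then avoids $x_*$, so it is an arc of an orbit of some $\Nc^*_{c'}$. As in lemma \ref{L6}, it is a closed geodesic of length $\langle c',k\rangle=\min f_k$.

Take a recurrent point $z\in U$, with $z\in\Nc^*_c$, and let $x=\pi(z)$. Closing long arcs of $\gamma_z$, we get loops at $x$ with $\ell\to\infty$ and $\ell_c\to0$. Their classes are eventually nonzero, and the minimizing loops of the same classes also satisfy $\ell_c\to0$. By lemma \ref{L7}, one of these minimizing loops, of class $k$, starts at a point $z'\in U$. Let $z'\in\Nc^*_{c'}$, so that $f_k(x)=\langle c',k\rangle=\min f_k$.

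Apply lemma \ref{L7} again, now to $z'$ and $c'$. For all $y$ near $x$, the minimizing loops of class $k$ at $y$ start in $U$. They are therefore closed geodesics of length $\min f_k=\langle c',k\rangle$, and their orbits lie in $\Ac^*_{c'}$. This Aubry set contains infinitely many periodic orbits, which contradicts (G1).
\end{demo}

\begin{demo}{proposition \ref{P14}}
Suppose that $\Omega\neq\emptyset$. We shall find an Aubry set that is not a graph.

By G.~Belitskii's theorem \cite{Be}, a smooth diffeomorphism is $C^1$ linearizable near a hyperbolic fixed point if its eigenvalues satisfy $|\rho_l|\neq|\rho_i|\,|\rho_j|$ for all $l$ whenever $|\rho_i|<1<|\rho_j|$. By (G2), this applies to $\Phi=\Phi^H_1$ at $a$. So there are $C^1$ coordinates $(s,u)\in\R^n\times\R^n$, on a box $\{|s_i|,|u_i|<2\delta\}$, in which
$$\Phi(s,u)=\big((e^{-\mu_i}s_i)_i,(e^{\mu_i}u_i)_i\big).$$
The subspaces $\{u=0\}$ and $\{s=0\}$ lie in $\Sigma$. Let $w$ be the point with $s=0$ and $u=(0,\dots,0,\delta)$.

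{\em Claim: for every open neighborhood $N$ of $w$, the points of $\Omega$ whose orbit meets $N$ form a dense open subset of $\Omega$.}

Openness is clear. Let $U\subset\Omega$ be open and nonempty. By lemma \ref{L15}, after replacing $U$ by a forward iterate, we may assume that it meets $\{u=0\}$. It then contains a point $z=(s,0)$ with $s_1\neq0$.

The form $du_n$ does not vanish on $T_z\Sigma$. Otherwise $dH(z)=\kappa\,du_n$ for some $\kappa$, and $H\circ\Phi=H$ gives $dH(\Phi^m(z))=\kappa e^{-m\mu_n}du_n$. But $a$ is a nondegenerate critical point and $s_1\neq0$, so $\|dH(\Phi^m(z))\|$ is at least a positive constant times $e^{-m\mu_1}$. This is impossible, since $\mu_1<\mu_n$.

Hence $U$ contains a $C^1$ arc $\xi\mapsto z(\xi)$ with $z(0)=z$, along which $u_n=\xi$ and $u=O(\xi)$. Take $\xi=\delta e^{-m\mu_n}$. For large $m$ the first $m$ iterates of $z(\xi)$ stay in the box, and $\Phi^m(z(\xi))\to w$ because $\mu_i<\mu_n$ for $i<n$. This proves the claim.

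The involution $\iota(x,p)=(x,-p)$ maps orbits to orbits and $\Nc^*_c$ to $\Nc^*_{-c}$, so it preserves $\Omega$. The claim therefore holds for $\iota(w)$ as well. By Baire's theorem, some recurrent point of $\Omega$ has both $w$ and $\iota(w)$ in the closure of its orbit. By proposition \ref{P5}(b), these two points lie in the same Aubry set. They have the same projection. They are distinct, because $a$ is the only point of $\Sigma$ on the zero section. This contradicts proposition \ref{P5}(d).
\end{demo}

\section{Proof of proposition \ref{P4}}

{\bf 1)} Give the surface $M$ a complex structure and a smooth conformal metric. Let $\eta_1+i\eta_2$ be a nonzero holomorphic 1-form. The real forms $\eta_1$ and $\eta_2$ are closed, and at each point they are orthogonal and have the same norm. They vanish on a finite set, which is not empty because the genus is at least $2$. Put
$$H(x,p)=\tfrac12\|p\|^2-\tfrac12\|\eta_1(x)\|^2.$$
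Then $h_0=\max_xH(x,0)=0$, and $\Sigma_0$ is a hypersurface except above the zeros of $\eta_1$. It is the union of the graphs of the closed forms $\cos\vartheta\,\eta_1+\sin\vartheta\,\eta_2$, for $\vartheta\in\R$. By proposition \ref{P5}(e), $\Sigma_0\subset\Nc^T_*(H)$. The orbits of this level are the straight lines of the translation surface defined by $\eta_1+i\eta_2$.

\medskip
\noindent{\bf 2)} Let $r:\T\to[1,+\infty[$ be smooth, nonconstant, and equal to $1$ on an open interval $I$. Put
$$H(x,p)=\tfrac12\big(p_1^2+r(x_1)^{-2}p_2^2\big),\qquad h=\tfrac12>h_0=0.$$
For $|\kappa|<1$, the smooth closed forms $\pm\sqrt{1-\kappa^2r(x_1)^{-2}}\,dx_1+\kappa\,dx_2$ have their graphs in $\Sigma_h$, hence in $\Nc^T_*(H)$. As this set is closed, $\Omega_h$ contains every point of $\Sigma_h$ above $I\times\T$.

Take such a point $z$ with $p=(0,1)$. It belongs to $\Pc_k$ for $k=(0,1)$, and $T_k=1$. Suppose that $z\in\Ac^*_c$ with $c\in\Cc$. Then $\Pc_k\subset\Ac^*_c\subset\Omega_h$ by lemma \ref{L6}. By proposition \ref{P8}, the compact set $\pi(\Pc_k)$ is open, so it equals $\T^2$. But a loop of class $k$ through a point where $r>1$ has length greater than $1$. So $z$ lies on none of the graphs of theorem \ref{T1}.\hfill$\square$

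\end{document}
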